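\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rc}{\mathbb{R}^{n+1}(c)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Triharmonic CMC hypersurfaces in space forms]{A short proof of the Chen--Guan theorem on triharmonic CMC hypersurfaces in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Chen and Guan says that the scalar curvature of a CMC proper triharmonic hypersurface in a space form is constant if there are at most three distinct principal curvatures. We give a short proof, which needs no moving frame and no differential equation for the principal curvatures. We slide the hypersurface along itself and read off the theorem from one identity for a rational function. In the sphere and the hyperbolic space, the same proof gives the extension due to Fu and Yang. By a further argument, we show that every CMC triharmonic hypersurface in the Euclidean space is minimal.
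\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}
For a smooth map $\phi:(M,g)\to(N,\bar g)$ and an integer $k\ge1$, the $k$-energy is
\begin{equation*}
E_k(\phi)=\frac12\int_M\big|(d+d^*)^k\phi\big|^2v_g.
\end{equation*}
Its critical points are the $k$-harmonic maps, known as harmonic, biharmonic and triharmonic maps when $k=1,2,3$. A submanifold is $k$-harmonic if its isometric immersion is. All minimal submanifolds have this property, and the remaining examples are called \emph{proper}.

Extending B.-Y. Chen's biharmonic conjecture, Maeta \cite{Mae12} conjectured that the Euclidean space contains no proper $k$-harmonic submanifold. A recent preprint of Fu-Luo-Yang \cite{FLY26} disproves this for each $k\ge3$ by means of cones whose mean curvature is not constant.

Here we consider triharmonic hypersurfaces with constant mean curvature (CMC) in the simply connected space form $\Rc$ of curvature $c\in\{0,1,-1\}$. We write $A$ for the shape operator, $H$ for the mean curvature and $S=\tr A^2$. For $c\le0$, minimality was proved by Maeta \cite{Mae12} in the compact case, and by Montaldo-Oniciuc-Ratto \cite{MOR22} when $n=2$ or $S$ is constant. This leads to the question whether $S$, or equivalently the scalar curvature, must be constant when $H\neq0$. In 2021, Chen-Guan gave the following answer.

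\begin{thm}[{\cite[Theorem 1.1]{CG21}}]\label{thm1}
Suppose that a CMC proper triharmonic hypersurface $M^n$ $(n\ge3)$ of $\Rc$ has at most three distinct principal curvatures at each point. Then $M$ has constant scalar curvature.
\end{thm}

Chen-Guan \cite{CG21b} went on to treat four distinct principal curvatures, provided that zero has multiplicity at most one. In 2023, Fu-Yang \cite{FY23} removed every assumption on the principal curvatures for $c\ne0$. For $c=0$ they proved minimality when $n=5$ or when zero has multiplicity at most one.

These proofs share one plan. They choose a smooth principal frame, establish a list of identities for its connection coefficients, and insert them in the Gauss equation to get Riccati equations. They then differentiate the CMC condition repeatedly, and finish by elimination \cite{CG21} or by a case analysis of Vandermonde systems \cite{CG21b,FY23}.

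Our purpose is to prove Theorem \ref{thm1} without any of these steps. Triharmonicity gives $A(\nabla S)=0$. Consequently, moving each point along the ambient geodesic in the direction of $\nabla S$ maps $M$ locally into itself and preserves the unit normal. The chain rule then gives the principal curvatures at the new point, and the CMC condition becomes
\begin{equation*}
\sum_{i=1}^n\frac{\lambda_i}{1+b_it}=\frac{nH}{\sqrt{1+c|\nabla S|^2t^2}}.
\end{equation*}
Here $\lambda_i$ and $b_i$ are the eigenvalues of $A$ and of the Hessian of $S$, and all coefficients are taken at a single point. Suppose $\nabla S\ne0$ there. If $c\ne0$, the left side is rational in $t$ and the right side is not. If $c=0$, the poles must cancel, and this requires four distinct principal curvatures.

For $c\neq0$ the number of principal curvatures plays no role, so the result of Fu-Yang in that case is obtained at no extra cost. For $c=0$ we add a separate argument, not needed for Theorem \ref{thm1}, which settles the cases left in \cite{FY23}. We have not found the resulting statement in the literature.

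\begin{thm}\label{thm2}
Every CMC triharmonic hypersurface of the Euclidean space $\mathbb{R}^{n+1}$ is minimal.
\end{thm}

Thus the assumption on the principal curvatures in Theorem \ref{thm1} can be dropped for every $c$.

\begin{rem}
The geometry behind the proof is classical. The Gauss map is constant along the totally geodesic leaves of the relative nullity $\ker A$, and the Gauss parametrization of Dajczer-Gromoll \cite{DG85} describes $A$ along them. Lemmas \ref{lem1} and \ref{lem2} and formula \eqref{eq-affine} are forms of these facts, which we prove directly. Kanellopoulou-Vlachos \cite{KV20} used the same foliation to study CMC hypersurfaces on which $A$ has rank at most two. Comparing poles in a sum of principal curvatures is familiar from the theory of isoparametric families, and Al\'{\i}as-Brasil-Perdomo \cite{ABP08} used a similar argument along a curve in a CMC hypersurface. Finally, the Taylor coefficients of the identity displayed above are the relations proved by induction in \cite[Lemma 3.3]{CG21b} and \cite[Lemma 2.4]{FY23}. The simplification consists in obtaining and using that identity as a whole.
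\end{rem}

Sect.~\ref{sect:2} fixes the notation and states the triharmonic equations. Sect.~\ref{sect:3} contains the entire proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Sect.~\ref{sect:4}.

\section{Preliminaries and notations}\label{sect:2}
\subsection{Basic formulae for hypersurfaces in $\Rc$}
For $c=\pm1$ we realize $\Rc$ as a component of the quadric $\ip yy=c$ in $\mathbb{R}^{n+2}$, with the Euclidean inner product if $c=1$ and the Lorentzian one if $c=-1$.

Let $x:M^n\to\Rc$ be a connected immersed hypersurface with Levi-Civita connection $\nabla$ and local unit normal $\xi$. We regard $x$, $\xi$ and tangent vector fields as maps into the surrounding vector space. Note that $\ip x\xi=0$ when $c\ne0$. For tangent vector fields $X,Y$, the Weingarten and Gauss formulae read
\begin{equation}\label{eq-GW}
d\xi(X)=-AX,\qquad dY(X)=\nabla_XY+\ip{X}{AY}\xi-c\ip XYx,
\end{equation}
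and the Codazzi equation is
\begin{equation}\label{eq-codazzi}
(\nabla_XA)Y=(\nabla_YA)X.
\end{equation}
We put $nH=\tr A$ and $S=\tr A^2$. The scalar curvature equals $n(n-1)c+n^2H^2-S$.

\subsection{The triharmonic equations}
Let $\Delta=-\operatorname{div}\nabla$. By \cite[Eq.~(2.8)]{MOR22}, a hypersurface with constant $H\ne0$ is triharmonic exactly when
\begin{align}
\Delta S+S^2-cnS-cn^2H^2&=0,\label{eq-normal}\\
A(\nabla S)&=0.\label{eq-tangent}
\end{align}
These are the normal and tangential parts of the Euler-Lagrange equation of $E_3$. We quote nothing else about triharmonic maps, and Sect.~\ref{sect:3} uses only \eqref{eq-tangent}.

\section{Proof of Theorem \ref{thm1}}\label{sect:3}
\subsection{Sliding the hypersurface along itself}
In this section the following lemma is applied with $r=1$ and $V_t=t\nabla S$.

\begin{lem}\label{lem1}
Let $V_t$ $(t\in\mathbb{R}^r)$ be a smooth family of tangent vector fields near $p\in M$ with $V_0=0$ and $AV_t=0$. Near $(p,0)\in M\times\mathbb{R}^r$ define
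\begin{equation*}
F(q,t)=\frac{x(q)+V_t(q)}{\sqrt{1+c|V_t(q)|^2}}\in\Rc.
\end{equation*}
Then there is a smooth map $\varphi$ from a neighborhood of $(p,0)$ to $M$ such that
\begin{equation}\label{eq-slide}
\varphi(q,0)=q,\qquad x(\varphi(q,t))=F(q,t),\qquad \xi(\varphi(q,t))=\xi(q).
\end{equation}
\end{lem}
\begin{proof}
The first derivatives of $x+V_t$ at $(q,t)$ are orthogonal to $\xi(q)$. For derivatives in $t$ this is clear, and for derivatives in $q$ it follows from \eqref{eq-GW} and $AV_t=0$. If $c\ne0$, then $x+V_t$ itself is also orthogonal to $\xi(q)$. So, for every $c$, the unit vector $\xi(q)$ is tangent to $\Rc$ at $F(q,t)$ and orthogonal to the image of $dF_{(q,t)}$. Hence $F$ has rank at most $n$. As $F(\cdot,0)=x$, the rank is exactly $n$ near $(p,0)$.

By the constant rank theorem, $F$ maps a neighborhood of $(p,0)$ onto an embedded $n$-dimensional submanifold. The immersion $x=F(\cdot,0)$ maps a neighborhood $U$ of $p$ diffeomorphically onto an open part of it. Thus $\varphi=(x|_U)^{-1}\circ F$ is defined and smooth near $(p,0)$. The tangent space of $M$ at $\varphi(q,t)$ is the image of $dF_{(q,t)}$, so $\xi(\varphi(q,t))=\pm\xi(q)$. The sign is $+$ by continuity.
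\end{proof}

\begin{lem}\label{lem2}
Assume $A(\nabla S)=0$ on $M$, and let $\lambda_1,\dots,\lambda_n$ be the principal curvatures at $p\in M$. There are real numbers $b_1,\dots,b_n$ and a curve $\gamma$ in $M$ with $\gamma(0)=p$ and $\gamma'(0)=\nabla S(p)$ such that, for small $t$, the principal curvatures at $\gamma(t)$ are $\rho(t)\kappa_1(t),\dots,\rho(t)\kappa_n(t)$, where
\begin{equation*}
\rho(t)=\sqrt{1+c|\nabla S(p)|^2t^2},\qquad \kappa_i(t)=\frac{\lambda_i}{1+b_it}.
\end{equation*}
\end{lem}
\begin{proof}
Put $V=\nabla S$, and let $BX=\nabla_XV$ be the Hessian of $S$. Differentiating $AV=0$ and using \eqref{eq-codazzi}, we get
\begin{equation}\label{eq-AB}
\nabla_VA=-AB.
\end{equation}
Since $\nabla_VA$, $A$ and $B$ are symmetric, $A$ and $B$ commute. Choose an orthonormal basis $\{e_i\}$ of $T_pM$ with $Ae_i=\lambda_ie_i$ and $Be_i=b_ie_i$.

Apply Lemma \ref{lem1} to $V_t=tV$ and put $\gamma(t)=\varphi(p,t)$, so that $\gamma'(0)=V(p)$. For small $t$ the vectors $w_i=dF_{(p,t)}(e_i)$ form a basis of $T_{\gamma(t)}M$. Differentiating the last equation of \eqref{eq-slide} along $e_i$ gives
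\begin{equation*}
A_{\gamma(t)}w_i=\lambda_ie_i.
\end{equation*}
If $\lambda_i=0$, then $A_{\gamma(t)}w_i=0$. If $\lambda_i\ne0$, then $\ip{e_i}V=0$ because $AV=0$. Hence $e_i(|V|^2)=2b_i\ip{e_i}V=0$, and \eqref{eq-GW} gives $w_i=(1+b_it)e_i/\rho(t)$. In both cases $A_{\gamma(t)}w_i=\rho(t)\kappa_i(t)w_i$.
\end{proof}

\subsection{The CMC condition}
Let $M$ be as in Theorem \ref{thm1}. We must show that $S$ is constant. Suppose that $\nabla S(p)\ne0$ at some point $p$. By \eqref{eq-tangent} and Lemma \ref{lem2},
\begin{equation}\label{eq-key}
\rho(t)\sum_{i=1}^n\frac{\lambda_i}{1+b_it}=nH\ne0\qquad\text{for all small $t$.}
\end{equation}

\textbf{Case $c\ne0$.} By \eqref{eq-key}, the polynomial $1+c|\nabla S(p)|^2t^2$ is the square of a rational function. This is impossible, since its two complex roots are simple.

\smallskip
\textbf{Case $c=0$.} Now $\rho=1$, and $\sum_i\kappa_i=nH$ is an identity of rational functions. We find four different functions among its terms.
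\begin{enumerate}
\item Some $\kappa_i$ is not constant, because $\sum_m\kappa_m^2=S\circ\gamma$ has derivative $|\nabla S(p)|^2\ne0$ at $t=0$. For this $i$ we have $\lambda_ib_i\ne0$.
\item The sum has no pole at $t=-1/b_i$, so $\sum_{j:\,b_j=b_i}\lambda_j=0$. Hence some $\kappa_j$ is a negative multiple of $\kappa_i$.
\item Letting $t\to\infty$ gives $\sum_{k:\,b_k=0}\lambda_k=nH\ne0$. Hence some $\kappa_k$ is a nonzero constant.
\item Some $\kappa_l$ is identically zero, because $0\ne\nabla S(p)\in\ker A$.
\end{enumerate}
Two different rational functions agree at only finitely many points. So $M$ has at least four distinct principal curvatures at $\gamma(t)$ for all sufficiently small $t\ne0$, contrary to the hypothesis.

Therefore $\nabla S=0$ on $M$, and Theorem \ref{thm1} is proved.\qed

\begin{rem}
The case $c\ne0$ did not use the number of principal curvatures. Moreover, for $c\le0$ a constant $S\ge nH^2>0$ cannot satisfy \eqref{eq-normal}. This recovers the spherical and hyperbolic theorems of \cite{FY23}: a CMC proper triharmonic hypersurface of $\mathbb{S}^{n+1}$ has constant scalar curvature, and $\mathbb{H}^{n+1}$ contains no such hypersurface.
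\end{rem}

\section{CMC triharmonic hypersurfaces in the Euclidean space}\label{sect:4}
In this section we prove Theorem \ref{thm2}. Suppose that $c=0$ and that $M$ is triharmonic with constant $H\ne0$. We slide $M$ in all directions of $\ker A$, which turns \eqref{eq-normal} and \eqref{eq-tangent} into polynomial equations for a symmetric operator. We then look at a solution of least rank.

Choose $p$ where the rank of $A$ is maximal. Near $p$ the rank is constant, so $\ker A$ has a smooth orthonormal frame $N_1,\dots,N_r$ (the sums below are empty if $r=0$). Apply Lemma \ref{lem1} to $V_t=\sum_at_aN_a$ and put $\psi(t)=\varphi(p,t)$, for $t$ in a small open ball $\Omega\subset\mathbb{R}^r$ about $0$. By \eqref{eq-slide}, we have $T_{\psi(t)}M=T_pM$ as subspaces of $\mathbb{R}^{n+1}$, and
\begin{equation}\label{eq-leaf}
x(\psi(t))=x(p)+\sum_at_aN_a(p),\qquad
A_{\psi(t)}\Big(I+\sum_at_a(\nabla N_a)_p\Big)=A_p.
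\end{equation}
Thus all $A_{\psi(t)}$ have the same image $W$, and hence the same kernel, spanned by the $N_a(p)$. Their restrictions $A(t)$ to $W$ are invertible elements of the space $\Sym(W)$ of symmetric operators. If $\pi$ is the orthogonal projection onto $W$, then \eqref{eq-leaf} gives
\begin{equation}\label{eq-affine}
A(t)^{-1}=A(0)^{-1}+L(t),\qquad L(t)=\sum_at_aL_a,
\end{equation}
where $L_a=\pi(\nabla N_a)_pA(0)^{-1}$. This equation also shows that each $L_a$ is symmetric, and that $\partial_aA(t)=-A(t)L_aA(t)$.

For a polynomial $f$ on $\Sym(W)$, define the polynomial $D_af$ by
\begin{equation*}
(D_af)(T)=df_T(-TL_aT),
\end{equation*}
so that $\partial_a\big(f(A(t))\big)=(D_af)(A(t))$. Put
\begin{equation*}
v_a(T)=D_a(\tr T^2)=-2\tr(T^3L_a),\qquad v=(v_1,\dots,v_r),\qquad K(T)=L(v(T)).
\end{equation*}

\begin{lem}\label{lem3}
For every $t\in\Omega$, the operator $T=A(t)$ satisfies
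\begin{equation}\label{eq-poly}
\begin{gathered}
\tr T=nH,\qquad K(T)\,T=T\,K(T),\\
\sum_a(D_av_a)(T)+\tr\big(K(T)\,T\big)=(\tr T^2)^2.
\end{gathered}
\end{equation}
\end{lem}
\begin{proof}
The first equation is clear. By \eqref{eq-tangent}, at $\psi(t)$ we have $\nabla S=\sum_av_a(T)N_a(p)$. Constant tangent vectors are parallel along $\psi$, so
\begin{equation*}
(\nabla_{\nabla S}A)|_W=\sum_av_a(T)\,\partial_aA(t)=-TK(T)T.
\end{equation*}
The Hessian $B$ of $S$ commutes with $A$ and hence preserves $W$. Therefore \eqref{eq-AB} gives $B|_W=K(T)T$, and the symmetry of $B$ gives the second equation.

The coordinate lines of $\psi$ are straight, so they are geodesics of $M$. Hence $\ip{BN_a(p)}{N_a(p)}=\partial_a^2(S\circ\psi)=(D_av_a)(T)$ at $\psi(t)$. The third equation thus says $\tr B=S^2$, which is \eqref{eq-normal}.
\end{proof}

Let $Z\subset\Sym(W)$ be the common zero set of all real polynomials that vanish on $A(\Omega)$. It is closed and nonempty, and \eqref{eq-poly} holds on it. For $u\in\mathbb{R}^r$ put
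\begin{equation*}
\Phi_u(T)=T\big(I+L(u)T\big)^{-1}=\big(I+TL(u)\big)^{-1}T
\end{equation*}
whenever the inverse exists. This operator is symmetric and has the same rank as $T$.

\begin{lem}\label{lem4}
If $T\in Z$ and $\Phi_u(T)$ is defined, then $\Phi_u(T)\in Z$.
\end{lem}
\begin{proof}
Let $f$ be a polynomial of degree $d$ vanishing on $A(\Omega)$. By Cramer's rule,
\begin{equation*}
G(T,u)=\det\big(I+L(u)T\big)^d\,f(\Phi_u(T))
\end{equation*}
is a polynomial in $(T,u)$. Fix $t\in\Omega$. By \eqref{eq-affine}, $\Phi_u(A(t))=A(t+u)$ for small $u$. So $G(A(t),u)=0$ for small $u$, and hence for all $u$. Thus, for each $u$, the polynomial $G(\cdot,u)$ vanishes on $A(\Omega)$ and therefore on $Z$. This gives $f(\Phi_u(T))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $T$ be any element of least rank in $Z$. By \eqref{eq-poly}, $T$ and $K(T)$ are diagonal in a common basis, with entries $\alpha_i$ and $\beta_i$, say. By Lemma \ref{lem4},
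\begin{equation*}
\Phi_{sv(T)}(T)=\operatorname{diag}\Big(\frac{\alpha_i}{1+s\alpha_i\beta_i}\Big)\in Z\qquad\text{for all large $s$.}
\end{equation*}
The limit as $s\to\infty$ also lies in $Z$. It is obtained from $T$ by replacing $\alpha_i$ with $0$ whenever $\alpha_i\beta_i\ne0$. Since the rank cannot drop, $TK(T)=0$. Hence
\begin{equation*}
|v(T)|^2=-2\tr\big(T^3K(T)\big)=0.
\end{equation*}
So $v$ vanishes at every element of least rank in $Z$. In particular, $v(\Phi_u(T))=0$ for small $u$. Differentiating in $u_a$ at $u=0$, we obtain $(D_av_a)(T)=0$ for each $a$. The last equation of \eqref{eq-poly} now gives $T=0$, and the first gives $H=0$. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABP08}
L. J. Al\'{\i}as, A. Brasil Jr. and O. Perdomo, \emph{A characterization of quadric constant mean curvature hypersurfaces of spheres}, J. Geom. Anal. \textbf{18} (2008), 687--703; arXiv:0802.3310.

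\bibitem{CG21}
H. Chen and Z. Guan, \emph{Triharmonic CMC hypersurfaces in space forms with at most 3 distinct principal curvatures}, arXiv:2104.09287.

\bibitem{CG21b}
H. Chen and Z. Guan, \emph{Triharmonic CMC hypersurfaces in space forms with 4 distinct principal curvatures}, arXiv:2104.09377.

\bibitem{DG85}
M. Dajczer and D. Gromoll, \emph{Gauss parametrizations and rigidity aspects of submanifolds}, J. Differential Geom. \textbf{22} (1985), 1--12.

\bibitem{FLY26}
Y. Fu, Y. Luo and D. Yang, \emph{Counterexamples to the $k$-harmonic conjecture}, arXiv:2611.29160.

\bibitem{FY23}
Y. Fu and D. Yang, \emph{On triharmonic hypersurfaces in space forms}, J. Geom. Anal. \textbf{33} (2023); arXiv:2303.02612.

\bibitem{KV20}
A. E. Kanellopoulou and Th. Vlachos, \emph{On the mean curvature of submanifolds with nullity}, arXiv:2001.11417.

\bibitem{Mae12}
S. Maeta, \emph{$k$-harmonic maps into a Riemannian manifold with constant sectional curvature}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1835--1847.

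\bibitem{MOR22}
S. Montaldo, C. Oniciuc and A. Ratto, \emph{Polyharmonic hypersurfaces into space forms}, Israel J. Math. \textbf{249} (2022), 343--374; arXiv:1912.10790.

\end{thebibliography}

\end{document}
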